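# Local factorization, integral bases and the genus of plane curves in almost linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We factor separable polynomials over any local field in almost linear time, apart from factorizations over finite fields. No assumption is made on the residue characteristic. As a consequence we compute triangular integral bases in time almost linear in their size when the residue characteristic is small, the case left open by Poteaux and Weimann. We also resolve the singularities and compute the genus of a plane curve of degree $d$ over $\mathbb F_q$ in $O(d^{2+\epsilon}\log^{2+\epsilon}q)$ bit operations. The best previous exponents of $d$ were $3$ in large characteristic and $4$ in small characteristic.

## 1. Introduction

Let $K$ be a local field, given as $\mathbb F_q((\pi))$ or as an Eisenstein extension of an unramified extension of $\mathbb Q_p$. It has valuation $v$, valuation ring $\mathcal O$, uniformizer $\pi$, and residue field $k=\mathbb F_q$ of characteristic $p$.

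Let $f\in\mathcal O[x]$ be monic and separable of degree $n$. Put $\delta=v(\operatorname{disc}f)$ and $A=K[x]/(f)$, and let $\mathcal O_A$ be the integral closure of $\mathcal O$ in $A$. The *index* $\mathrm{ind}$ is the length of $\mathcal O_A/(\mathcal O[x]/(f))$. The *exponent* $\mathrm{ex}$ is the least $s\ge0$ such that $\pi^s$ kills this module. Thus $\mathrm{ex}\le\mathrm{ind}\le\delta/2$. If $f$ is irreducible then $\mathrm{ex}\le\lceil\delta/n\rceil$, because $f'$ kills the module.

Our algorithms are Las Vegas, and costs are expected numbers of bit operations on a RAM. We write $O_\epsilon(X)$ for $O(X^{1+\epsilon})$, where $\epsilon>0$ is arbitrary and the algorithm may depend on it. The notation $\tilde O$ hides logarithmic factors.

### Previous results

For small $q$, Stainsby [St] computes a triangular basis of $\mathcal O_A$ in time $O_\epsilon(n^2\delta+n\delta^2)$. He runs the Montes algorithm and then his MaxMin algorithm. The best later bounds known to us are the following. They count operations in the residue field or ground field.

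* **Factorization.** Poteaux and Weimann [PW22] factor $f$ to precision $\sigma$ in $O_\epsilon(n(\delta+\sigma))$ operations if $p>n$, plus residual factorizations. For $p\le n$ there is an extra term $O_\epsilon(\delta^2)$. Van der Hoeven and Lecerf [HL25] give a nearly linear algorithm over power series rings, again in characteristic zero or larger than the degree.
* **Integral bases.** If the index has size $I$, then [PW24] computes a triangular basis over $k[t]$ in $O_\epsilon(nI)$ operations when $p=0$ or $p>n$. In small characteristic, and over $\mathbb Z$ (in word operations), the bound is $O_\epsilon(nI+I^2)$. The authors single out local factorization in small residue characteristic as the only obstacle to removing $I^2$.
* **Plane curves.** The singularities and genus of a curve of degree $d$ are computed in $\tilde O(d^3)$ operations if $p=0$ or $p>d$ [PW21]. In small characteristic, the index computation of [PW24] gives the genus in $O_\epsilon(d^4)$.

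### New results

**Theorem 1.** For any $\sigma\ge1$, the irreducible factors of $f$ over $K$ can be computed modulo $\pi^\sigma$, with their ramification indices and residue fields, in time
$$O_\epsilon\big(n(\sigma+\mathrm{ex})\log q\big),$$
plus factorizations over finite fields of total cost $O_\epsilon(n(\sqrt n+\log p)\log q)$. The algorithm is not given $\mathrm{ex}$. It reads $O(\sigma+\mathrm{ex})$ digits of each coefficient of $f$.

For $\sigma\ge \mathrm{ex}$ the first term is almost linear in the size of the output. The second is the known bound (1) below for factoring a single polynomial of degree $n$ over $k$.

A basis is *triangular* if its $j$-th element, for $0\le j<n$, is a monic polynomial of degree $j$ divided by a scalar.

**Theorem 2.** A triangular basis of $\mathcal O_A$ can be computed in total time $O_\epsilon\big((n+\log p)(\mathrm{ind}+1)\log q\big)$.

Now let $f$ be monic and separable over $\mathbb Z$ or $\mathbb F_q[t]$, with index of bit size $I$. Given the primes dividing the index, a triangular integral basis can be computed in time $O_\epsilon(\operatorname{size}(f)+(n+\log p)I)$, where $p$ is the largest residue characteristic of these primes.

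The size of a triangular basis can be of order $nI$ [PW24]. So this bound is almost optimal whenever $\log p=O(n)$, which includes the open case $p\le n$.

**Theorem 3.** Let $C$ be a reduced projective plane curve of degree $d$ over $\mathbb F_q$. In time $O(d^{2+\epsilon}\log^{2+\epsilon}q)$ one can compute all singular points of $C$, including the infinitely near ones, with their multiplicities. In particular, if $C$ is geometrically irreducible, its genus is computed within this time.

The points are returned in groups, parametrized by the roots of squarefree polynomials over a small extension of $\mathbb F_q$ (§7). No factorization is used. The equation of $C$ has about $d^2/2$ coefficients, so the exponent $2$ is optimal.

Unlike the works above, we need finite residue fields, because we use the Kedlaya–Umans algorithm. The algorithm of [PW24] is also deterministic and needs only a squarefree factorization of the index. Our bounds are asymptotic, and we make no practical claim.

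### Method

We resolve the curve $f=0$ on the surface $\operatorname{Spec}\mathcal O[x]$ by blowing up. In large characteristic, approximate roots skip long chains of blow-ups. They are not available when $p$ is small.

Instead we cut the resolution tree into paths along which a local degree $N$ drops by less than half. We follow a path of length $L$ in time about $N^2L$, which is also the order of its contribution to the index. The key fact is that only $2N+1$ powers of the transversal coordinate matter (Lemma 6). The polynomial $f$ is accessed only by evaluating it in finite rings, in polylogarithmically many rounds.

Dividing the precision in half follows the root finding algorithms of Alekhnovich [Al] and Neiger–Rosenkilde–Schost [NRS]. Halving the degree appears in [PW21]. The substitutions are of Newton–Duval type [Du].

## 2. Evaluation in finite algebras

A *triangular algebra* over a ring $R$ is $R[y_1,\dots,y_c]/(T_1,\dots,T_c)$, with $T_i\in R[y_1,\dots,y_i]$ monic in $y_i$. The number $c$ of variables is always bounded by an absolute constant.

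In this section $R$ is triangular over some $\mathbb Z/p^a$. The rings $\mathcal O/\pi^s$ and their unramified extensions are quotients of such rings of at most twice their bit size, so the results apply to them too.

An *$R$-algebra of size $D$* is a quotient of $R[y_1,\dots,y_c]$ with a linear normal form, taking values in a box $\deg_{y_i}<D_i$ with $\prod D_i=D$. On the box enlarged by a factor $\beta$, the normal form must be computable by a linear program with $\beta^{O(1)}\tilde O(D)$ operations in $R$. A triangular algebra of rank $D$ has size $D$.

We use the following result of Kedlaya and Umans [KU, §§4, 7.2]. Fix $\tau$. A polynomial over $\mathbb Z/r$ in $\tau$ variables, with partial degrees less than $b$, can be evaluated at $M$ points in time
$$b^{O(1)}\,\tilde O\big((b^\tau+M)\log r\big),$$
where the exponent $O(1)$ is independent of $\tau$. The same holds for the transposed linear map. (One lifts to $\mathbb Z$ and reduces modulo small primes, twice, and then works on the full grid.)

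The next lemma collects variants of known consequences [KU, Sh, BGPS].

**Lemma 4.** Let $S,S_1,S_2,\dots$ be $R$-algebras of sizes $D,D_1,D_2,\dots$, and let $\zeta\in S$.

* (a) A bivariate polynomial over $R$ of dense size $L$ can be evaluated at one point of each $S_j^2$ in total time $O_\epsilon((L+\sum D_j)\log|R|)$.
* (b) For a linear form $\lambda$ on $S$, the values $\lambda(\zeta^i)$, $i\le2D$, can be computed in time $O_\epsilon(D\log|R|)$.
* (c) Let $R$ be a field, and suppose that $S$ is a field or $|R|\ge2D$. In time $O_\epsilon(D\log|R|)$ one can find the minimal polynomial of $\zeta$, and write a given $a\in S$ as a polynomial in $\zeta$ or decide that this is impossible.
* (d) If $S$ is triangular, the characteristic polynomial of $\zeta$ can be computed in time $O_\epsilon(D\log|R|)$.

*Proof.* (a) Take a large constant $\tau$ and $b=\max(2,\lceil L^{1/\tau}\rceil)$. Replace the powers $X^{b^i}$ of both variables by new variables. This gives at most $\tau+2$ variables, with partial degrees less than $b$. Their values in $S_j$ are found by repeated squaring.

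Lift these values and all coefficients to polynomials with nonnegative integer coefficients, in the generators of $R$ and $S_j$. The unreduced results have degrees and bit sizes larger by a factor $O(b)$, up to logarithms. Substitute suitable powers of $2$ for the generators of $R$ (Kronecker substitution). The $j$-th result becomes a polynomial with $b^{O(1)}D_j$ integer coefficients, each of $b^{O(1)}\log|R|$ bits up to logarithms.

Let $r$ exceed these integers and be a power of a prime larger than all the degrees. Each result can be interpolated from its values modulo $r$ on a grid. All these values come from one call to the Kedlaya–Umans algorithm. Finally take normal forms. The total overhead is $b^{O(1)}=L^{O(1/\tau)}$ times logarithms.

(b) Extend $\lambda$ to the enlarged box by transposing the normal form, and lift as in (a). Transposed interpolation writes the lifted form, modulo $r$, as a linear combination of evaluations at the grid points. Its values on the monomials in the lifts of the $\zeta^{b^i}$ are then given by one transposed multipoint evaluation.

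(c) Let $\chi$ be the minimal polynomial, and choose $\lambda$ at random. Then
$$\sum_i\lambda(\zeta^i)Y^{-i-1}=U/\chi,$$
with $U$ uniformly distributed modulo $\chi$. So $U$ and $\chi$ are coprime with probability at least $1/2$. In that case Padé approximation finds $\chi$, and we certify it by checking $\chi(\zeta)=0$. If $a\in R[\zeta]$, the form $\lambda(a\,\cdot)$ gives a numerator $U_a$, and $a=(U_a/U)(\zeta)$. We check this identity by (a).

(d) Lift the equations of $R$ and $S$ to $\mathbb Z_p$. By Euler's formula, the trace of an element is the top coefficient of its product with $\prod\partial T_i/\partial y_i$. So (b) gives the power sums of $\zeta$. Newton iteration for the exponential turns them into the characteristic polynomial. Its exact intermediate results are integral, and it performs $O(\log D)$ integrations, each losing at most $\lfloor\log_pD\rfloor$ digits. Hence $O(\log^2D)$ guard bits suffice. ∎

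Let $B=k[y]/(\chi)$ be reduced and satisfy the hypothesis of (c), and suppose $p\le n$. Writing $y$ as a polynomial in $y^p$, and doing the same for the generator of $k$, gives the $p$-th roots of the generators. After that, a $p$-th root in $B$ is one evaluation over $\mathbb F_p$. Thus squarefree decomposition of polynomials of degree at most $n$ takes almost linear time.

Finally, by [KU] with the refinement of Kaltofen and Shoup (see [HL24]), factoring a polynomial of degree $j$ over a field with $Q$ elements and characteristic $p$ costs
$$O_\epsilon\big(j(\sqrt j+\log p)\log Q\big).\tag{1}$$

## 3. The resolution tree

### Nodes and charts

Let $\breve{\mathcal O}$ be the completed maximal unramified extension of $\mathcal O$. Consider the surfaces obtained from $\operatorname{Spec}\breve{\mathcal O}[x]$ by blowing up closed points of the fibre $\pi=0$. We identify points with the same local ring.

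A *node* $P$ is a closed point of this fibre lying on only one of its components. A *chart* at $P$ is a regular system of parameters $(u,z)$ with $u^e=\pi\eta$ for a unit $\eta$. The integer $e=e_P$ does not depend on the chart. The *initial* nodes are those of $\operatorname{Spec}\breve{\mathcal O}[x]$ itself. They have charts $(\pi,x-\tilde\xi)$, where $\xi\in\bar k$ and a tilde denotes a lift.

The completed local ring $R_P$ is free over $\breve{\mathcal O}[[z]]$, with basis $1,u,\dots,u^{e-1}$. So every element has a unique *normal form*, a sum of terms $\beta u^iz^j$ with $i<e$ and $\beta\in\breve{\mathcal O}$. A term $\beta u^iz^j$ has *order* $l=e\,v(\beta)+i$ and *exponent* $(l,j)$. Distinct terms of a normal form have distinct exponents. An element lies in $u^\rho R_P$ exactly when all terms of its normal form have order at least $\rho$.

With $\eta$ in normal form, we have
$$R_P=\breve{\mathcal O}[[u,z]]/(E),\qquad E=u^e-\pi\eta .$$
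We call $E$ the *relation*. If a series $H$ vanishes in $R_P$ and is $u^e$ times a unit modulo $\pi$, then $E$ is its Weierstrass polynomial.

Let $k_P$ be the field of definition of $P$ over $k$, and $W_P\subset\breve{\mathcal O}$ the corresponding unramified ring. Our charts will be defined over $W_P$. In computations $R_P$ means $W_P[[u,z]]/(E)$.

### Standard facts

We use some standard facts on blow-ups of regular surfaces; see [Li, Ch. 9]. Let $\mathcal D_P$ be the set of algebraic elements that specialize to $P$. For monic $G\in\breve{\mathcal O}[x]$, write
$$G=u^{c_P(G)}G_P\quad(u\nmid G_P),\qquad N_P(G)=\operatorname{ord}_z(G_P\bmod u).$$
Then $G$ has $e_PN_P(G)$ roots in $\mathcal D_P$, since this is the length of $R_P/(G_P,\pi)$. On $\mathcal D_P$ we have $v(G)\ge c_P(G)/e_P$, with equality if $N_P(G)=0$. The curve $z=0$ comes from a monic polynomial $\varphi_P$ of degree $e_P$, with $N_P(\varphi_P)=1$.

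Let $m_O(G)$ be the multiplicity of the strict transform of $G$ at a point $O$. For each point $O$ that must be blown up to reach $P$, write $\mathfrak m_OR_P=(u^{\mu_O})$. Then
$$c_P(G)=\sum_O\mu_O\,m_O(G),\qquad\text{and}\qquad m_O(G)=\mu_ON_P(G)\ \text{ if all roots of $G$ lie in }\mathcal D_P.\tag{2}$$
The first formula describes the total transform. The second holds because the multiplicity of a branch is the order of $\mathfrak m_O$ along it.

When $G=f$ we write $c_P,N_P,m_O$. We write $f^P$ for the monic factor of $f$ whose roots are those in $\mathcal D_P$. Noether's formula states that $\mathrm{ind}=\sum_O\binom{m_O}2$, summed over all points, including the infinitely near ones.

### Children

Let $1\le h\le r$ be coprime, and let $\xi\in\bar k$, with $\xi\ne0$ unless $r=1$. Choose integers $0\le a<r$ and $b$ with $rb-ha=1$. The *toric substitution*
$$u=u_1^rT^a,\qquad z=u_1^hT^b,\qquad T=\tilde\xi+z_1$$
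defines a node $Q$ with chart $(u_1,z_1)$ and $e_Q=re_P$. We call $Q$ a *child* of $P$, of *slope* $\lambda_Q=h/r$. The children are the first nodes met after blowing up $P$ and then only intersection points of components of the fibre.

The sets $\mathcal D_Q$ partition $\mathcal D_P$. An element belongs to the child of slope $\min(1,v(z)/v(u))$ for which $\xi$ is the residue of $T=z^r/u^h$.

Let $\nu_G(r,h)$ be the minimum of $rl+hj$ over the exponents of $G_P$. Substitution gives $G_P=u_1^{\nu_G(r,h)}G_Q$, with $G_Q\equiv\Psi(T)\pmod{u_1}$. Each term of $G_P$ that attains the minimum, with coefficient $\beta$ and exponent $(l,j)$, contributes
$$\overline{\beta\pi^{-v(\beta)}}\ \bar\eta(0,0)^{-v(\beta)}\,T^{al+bj}$$
to the *residual polynomial* $\Psi$. These powers of $T$ are distinct. Therefore
$$c_Q(G)=r\,c_P(G)+\nu_G(r,h),\qquad N_Q(G)=\operatorname{ord}_\xi\Psi,\qquad \sum_Qr_QN_Q(G)=N_P(G).\tag{3}$$
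The last equality counts roots.

For $G=f$, the point $(0,N_P)$ is an exponent, $\nu_f(1,1)=m_P\le N_P$, and $\nu_f(r,h)\le rm_P$. Hence every minimizing exponent has $l\le m_P$ and $j\le N_P$. So $f_P$ modulo $(u^{m_P+1},z^{N_P+1})$ determines the children with $N_Q>0$. Their slopes and residual polynomials are read from its Newton polygon. For slopes less than $1$ we discard the power of $T$ dividing $\Psi$.

The *tree* consists of the initial nodes with $N\ge1$ and, recursively, the children with $N\ge1$ of its nodes with $N\ge2$. Its *leaves* are the nodes with $N=1$. At a leaf, $R_P/(f_P)$ is a discrete valuation ring with uniformizer $u$. Thus conjugacy classes of leaves correspond to the irreducible factors of $f$ over $K$, with ramification index $e_P$ and residue field $k_P$.

**Lemma 5.** Let $P$ be a node of the tree.

* (a) If $P$ is not initial, then $e_PN_P\le c_P$.
* (b) We have $(c_P+m_P)/e_P=O(\mathrm{ex}+1)$. The sum of $N_P$ over the tree is $O(n(\mathrm{ex}+1))$.
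* (c) For nodes with $N_P\ge2$ and pairwise disjoint $\mathcal D_P$, we have $\sum N_Pc_P\le4\,\mathrm{ind}$.

*Proof.* Put $\Gamma=\sum\mu_O^2$. By (2), $c_P(\varphi_P)=\Gamma$ and $c_P(f^P)=N_P\Gamma$.

(a) The total transform formula for the regular curve $\pi=0$ gives $e_P\le\sum\mu_O\le\Gamma$.

(b) Suppose $N_P\ge2$. The monic polynomial $G=\varphi_P^{N_P-1}f/f^P$ has degree less than $n$. It vanishes at the roots of $f$ outside $\mathcal D_P$, and $c_P(G)\ge c_P/2$. So $G/\pi^{\lfloor c_P/2e_P\rfloor}$ is integral. The exponent is unchanged by unramified base change, so $c_P<2e_P(\mathrm{ex}+1)$.

If $P$ is not initial, then $m_P\le c_P$ by (a). If $P$ is initial, write $f^P=\sum a_jz^j$, so that $v(a_j)\ge m_P-j$. Put $G=(f^P-a_0)/z$. At a root of $f^P$ we have $v(G)\ge m_P-1$. This holds term by term if $v(z)\ge1$, and follows from $G=-a_0/z$ otherwise. Multiplying $G$ by $f/f^P$ shows that $m_P\le\mathrm{ex}+1$.

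A leaf $Q$ with parent $P$ has $m_Q=1$ and $c_Q/e_Q\le(c_P+m_P)/e_P$ by (3). This proves the first claim.

From a node to its child $Q$, the ratio $c/e$ grows by at least $1/e_Q$. So for each root $\theta$ of $f$, the sum of $1/e_P$ over the nodes of the tree with $\theta\in\mathcal D_P$ is $O(\mathrm{ex}+1)$. Summing over $\theta$ gives the second claim. In particular the tree is finite.

(c) By (2), $N_Pc_P=\sum_Om_O(f^P)\,m_O$, and every $O$ in this sum has $m_O\ge2$. Summing over $P$ gives at most $\sum_{m_O\ge2}m_O^2\le4\,\mathrm{ind}$. ∎

## 4. Following a heavy path

### Words and queries

A *shift* is a substitution
$$u=u_1,\qquad z=\alpha(u_1)+u_1^hz_1,$$
where $h\ge0$, $\alpha\in W_P[u]$, $\deg\alpha\le e$ and $\pi\mid\alpha(0)$. We describe a chart by a *word*: an initial chart followed by toric substitutions and shifts, called its letters. Words are never expanded, and they share letters by pointers. All our words will have polylogarithmic length.

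Put $J(\rho,M)=R_P/(u^\rho,z^M)$, $s=\lceil\rho/e\rceil$ and $V=(W_P/\pi^s)[z]/(z^M)$. If $\rho\le e$, then $J(\rho,M)=V[u]/(u^\rho)$. Otherwise it is a quotient of $V[u]/(E)$, and we compute in that ring and then delete the terms of order at least $\rho$. In both cases we work in a triangular ring whose elements have $O(\rho M\log|k_P|)$ bits, even when $\rho$ is much smaller than $e$. We need two operations.

*Finding the relation.* This is needed only for $\rho>e$. Suppose that $H$ is $u^e$ times a unit modulo $\pi$, and that we can evaluate $H$. Its Weierstrass polynomial over $V$ is found by Newton iteration, starting from $\tilde E=u^e$.

Evaluate $H$ in $V[u]/(\tilde E^2)$. This gives the remainder $H_0$ in the division $H=U\tilde E+H_0$, and the unit $U$ modulo $\tilde E$. Replace $\tilde E$ by $\tilde E+\Delta$, where $\Delta=H_0/U\bmod\tilde E$. If $\pi^j\mid H_0$, then $H_0=U\Delta+Y\tilde E$ with $\pi^j$ dividing $\Delta$ and $Y$, and
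$$H=(U+Y)(\tilde E+\Delta)-Y\Delta .$$
So $O(\log s)$ evaluations suffice. If $H$ vanishes in $R_P/(u^\rho)$, uniqueness of normal forms shows that the result agrees with $E$ in orders less than $\rho$.

*Dividing by $u^\kappa$.* For $\rho\le e$ this only moves coefficients. Otherwise write $\kappa=ej-i$ with $0\le i<e$, and use $Y/u^\kappa=\eta^{-j}u^iY/\pi^j$. Here we treat the truncated relation as exact and carry one more digit. We obtain $Y'$ with $u^\kappa Y'=Y$ in $J(\rho,M)$. Since $u$ is not a zero divisor modulo $z^M$, this $Y'$ is correct in $J(\rho-\kappa,M)$.

A *query* supplies a word and integers $\rho,M$, and asks for the truncated relation and for $x$ and $f$ in $J(\rho,M)$. Its *size* is $(\rho+e)M$.

To answer it, note that the letters can be evaluated from last to first by Lemma 4(a). This yields $x$ and the initial coordinate $u_0$. As a series, $u_0$ is $u^e$ times a unit, so $H=u_0-\pi$ gives the relation. Apart from one final evaluation of $f$, a query therefore costs $O_\epsilon(\text{size}\cdot\log|k_P|)$ per letter.

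### The path

Let $P$ have $N=N_P\ge2$. Its *heavy path* is the maximal chain of successive children $P=P_0,P_1,\dots,P_L$ with $N_{P_i}>N/2$. By (3) it is unique, each step has slope $1$, and
$$N/2<c_{P_{i+1}}-c_{P_i}=m_{P_i}\le N\qquad(i<L).\tag{4}$$

Let $(u,z_0)$ be the chart at $P$. At $P_i$ we use only charts $(u,z)$ obtained from it by shifts. They satisfy $z_0=\alpha(u)+u^iz$, for some $\alpha\in W_P[u]$ of arbitrary degree with $\pi\mid\alpha(0)$.

The *$\rho$-jet* at $P_i$ is the pair consisting of $E$ and the normal form of $f_{P_i}$, with all terms of order at least $\rho$ deleted. No truncation in $z$ is made.

**Lemma 6.** If $i\ge1$ and $\rho\le Ni+1$, the $\rho$-jet at $P_i$ has degree at most $2N$ in $z$.

*Proof.* Put $y=u^iz$. Then $(u,y)$ is a chart at $P_0$. Expanding $\eta=u^e/\pi$ in this chart and substituting $y=u^iz$ gives a series all of whose exponents satisfy $l\ge ij$.

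Expand $f_{P_0}=\sum\beta_{lj}u^ly^j$, where each $\beta_{lj}\in W_P$ is zero or a unit. Then
$$f_{P_i}=\sum\beta_{lj}u^{l+ij-\kappa}z^j,\qquad\kappa=\min_{\beta_{lj}\ne0}(l+ij).$$
Since $\beta_{0N}\ne0$, we have $\kappa\le iN$. So all exponents $(l,j)$ of this last series satisfy $l\ge i(j-N)$.

Normal forms are reached by repeatedly replacing $u^e$ by $\pi\eta$, which never decreases $l-ij$. Hence $l\ge i(j-N)$ also holds in the normal forms of $\eta$ and $f_{P_i}$. If $l\le Ni$, this gives $j\le2N$. ∎

**Proposition 7.** Suppose that a word for $P$ and the integers $e_P,c_P,N$ are given. Put
$$\omega_P=N(c_{P_L}+m_P).$$
For all $i\le L$ one can compute a word for $P_i$, the integers $c_{P_i}$ and $N_{P_i}$, the Newton polygon in slopes at most $1$, and the squarefree decompositions of the residual polynomials.

This takes $O(\log\omega_P)$ queries of size $O(\omega_P)$ with $M\le2N+1$, and time $O_\epsilon(\omega_P\log|k_P|)$ besides. Each word extends that of $P$ by $O(\log\omega_P)$ shifts.

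*Proof.* We define a procedure $\mathrm{Walk}(i,h)$, where $h\le i$ is a power of $2$. Its input is the $(Nh+1)$-jet at $P_i$. It outputs the required data for $P_i,\dots,P_{i+h-1}$, and stops if the path ends. Otherwise it returns a *single* shift $z=\alpha(u)+u^hz'$, with $\deg\alpha\le\min(e,h)$, that gives a chart at $P_{i+h}$.

For $h=1$ the jet determines the children, because $m_{P_i}\le N$. The next node, if there is one, corresponds to a root $\xi$ of multiplicity greater than $N/2$ of the residual polynomial of slope $1$. The squarefree decomposition reveals this root. Return $\alpha=\tilde\xi u$.

$\mathrm{Walk}(i,2h)$ has four steps.

1. Truncate the jet and call $\mathrm{Walk}(i,h)$. Let the result be $z=\alpha_1+u^hz'$.
2. Put $\rho=2Nh+1$. By Lemma 6, the input jet consists of polynomials of degree at most $2N$ in $z$, and they are correct modulo $u^\rho$. Substituting $z=\alpha_1+u^hz'$ in the first gives a series $H$ from which we find the relation at $P_{i+h}$. Then evaluate the second in the ring $J(\rho,2N+1)$ of $P_{i+h}$. Divide by $u^\kappa$, where $\kappa=c_{P_{i+h}}-c_{P_i}\le Nh$. By Lemma 6 again, this gives the complete $(Nh+1)$-jet at $P_{i+h}$.
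3. Call $\mathrm{Walk}(i+h,h)$. Let the result be $z'=\alpha_2+u^hz''$.
4. As in step 2, construct the ring $J(2h+1,1)$ for the chart $(u,z'')$. Return the normal form $\alpha$ of $z$ in this ring.

To justify step 4, put $y=u^{2h}z''=z-\alpha_1-u^h\alpha_2$. Then $(u,y)$ is a chart at $P_i$, and $R_{P_i}/(y)=R_{P_{i+2h}}/(z'')$. Hence $z-\alpha=Uy+Yu^{2h+1}$ for some $U,Y\in R_{P_i}$. Reducing modulo $u$ shows that $U\equiv1\pmod u$. So $(z-\alpha)/u^{2h}=Uz''+Yu$, and this forms with $u$ a chart at $P_{i+2h}$.

By Lemma 4(a), steps 2 and 4 cost $O_\epsilon(N^2h\log|k_P|)$. Summing over the recursion, the same bound holds for all of $\mathrm{Walk}(i,h)$.

It remains to start the walk. At $P_0$, query $J(c_P+\rho,N+1)$ and divide by $u^{c_P}$, for $\rho=1,2,4,\dots$, until an exponent with $l+j<\rho$ appears. Then $m_P<\rho\le2m_P$, and the children are known.

Next, for $i=1,2,4,\dots$ while $i\le L$, query $J(c_{P_i}+Ni+1,2N+1)$ at $P_i$ and divide by $u^{c_{P_i}}$. Call $\mathrm{Walk}(i,i)$, and append the returned shift to the word.

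By (4), $Ni\le2c_{P_L}$. By Lemma 5(a), $e\le c_P+m_P$. These give the stated sizes and cost. The word of a node met inside the recursion includes at most one further shift per recursion level. ∎

## 5. Proof of Theorem 1

**Building the tree.** We compute one node from each conjugacy class. First factor $f$ modulo $\pi$ to get the initial nodes. Those with $N\ge2$ are the *heads* of generation $0$.

Apply Proposition 7 to all heads of a generation, and factor the residual polynomials. Each child $Q$ that leaves a heavy path gets a word by appending a toric letter. Such a child is either a leaf or a head of the next generation. Its $N_Q$ is at most half the $N$ of its head. So there are $O(\log n)$ generations, and words have polylogarithmic length.

When $k_Q$ is a new field, we write it as $k[y]/(\chi)$ by applying Lemma 4(c) to a random element, and put $W_Q=\mathcal O[y]/(\tilde\chi)$. We record the images in $k_Q$ of the generators of the earlier fields of the word. Before a query at precision $\pi^s$, we lift these images by Newton iteration and map the letters into $W_Q/\pi^s$ by Lemma 4(a). A letter has at most $e_Q+1$ coefficients, so this stays within the cost of the query.

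**Cost.** The heads of one generation and their conjugates have disjoint sets $\mathcal D_P$. Hence $\sum[k_P:k]\,e_PN_P\le n$, and Lemma 5(b) gives
$$\sum_P[k_P:k]\,\omega_P=O(n(\mathrm{ex}+1)).$$
Run these heads in parallel, one query each per round. By Lemma 5(b), all queries have $\pi$-adic precision $s=O(\mathrm{ex}+1)$. So a round evaluates $f$ in triangular algebras over $\mathcal O/\pi^s$ of total rank $O(n)$. (Algebras given to lower precision are lifted arbitrarily.) By Lemma 4(a) this costs $O_\epsilon(ns\log q)$. The number of rounds is polylogarithmic, so the tree costs $O_\epsilon(n(\mathrm{ex}+1)\log q)$.

Let $b\le n$ be the number of leaves, counting conjugates. Only squarefree polynomials of degree $j\ge2$ need to be factored. Counting the branchings of the tree gives $\sum[k_P:k](j-1)<b$. By (1), all factorizations together cost
$$O_\epsilon\big(b(\sqrt b+\log p)\log q\big).\tag{5}$$

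**The factors.** At a leaf $P$, write $f_P=F_0(u)+F_1(u)z+\cdots$ in normal form. Here $F_1$ is a unit and $F_0\in u^iR_P$ for some $i\ge1$.

Let $\alpha$ be the normal form of $-F_0/F_1$ in $R_P/(z)$. Then $\alpha\in u^iR_P$ and $F_0+F_1\alpha\in u^izR_P$. Hence $f_P\in(z-\alpha,u^{2i})$. So the shift $z=\alpha+z_1$ doubles $i$.

We carry this out modulo $u^{e\sigma}$, using the query $J(c_P+e\sigma,2)$. After $O(\log(n\sigma))$ steps we have $(f_P,\pi^\sigma)=(z,\pi^\sigma)$. Then $J(e\sigma,1)$ is the ring of integers of the corresponding field, modulo $\pi^\sigma$. The characteristic polynomial of $x$ on this ring, over $\mathcal O/\pi^\sigma$, is the irreducible factor modulo $\pi^\sigma$. Lemma 4(d) computes it.

Treating all leaves in parallel costs $O_\epsilon(n(\sigma+\mathrm{ex})\log q)$, by Lemma 5(b). ∎

## 6. Proof of Theorem 2

We use Stainsby's MaxMin rule. Our polynomials do not come from the Montes algorithm, so we prove the version we need.

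### Notation

Add a top node $*$ with $k_*=k$, $e_*=1$, $(u,z)=(\pi,x)$ and $N_*=n$. Its children are the initial nodes, which we give slope $0/1$. From now on, "the children of $P$" means one representative of each conjugacy class over $k_P$. At each node we use the chart in which its children were computed.

Put $d_P=e_P[k_P:k]$. For a child $Q$ put $\kappa_Q=d_Q/d_P$, so that $\sum\kappa_QN_Q=N_P$. A *$P$-polynomial* is a monic $G\in\mathcal O[x]$ whose roots all lie in conjugates of $\mathcal D_P$. Its degree is $d_PN_P(G)$. The product $\phi_P$ of the conjugates of $\varphi_P$ is a $P$-polynomial of degree $d_P$. We set $\phi_*=x$.

Let $A_P=W_P[1/\pi][x]/(f^P)$. Then $A_*=A$ and $A_P=\prod_QA_Q$. Let $w_P$ be the minimum of $v$ over the roots of $f^P$, and let $\operatorname{gr}A_P=\prod_Q\operatorname{gr}A_Q$ be the associated graded ring. It contains the graded field $\Lambda_P=k_P[\bar u^{\pm1}]$, where a bar denotes the initial form.

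The toric substitution shows that if $\xi_Q\ne0$, then $1,\bar z,\dots,\bar z^{\kappa_Q-1}$ is a basis of $\Lambda_Q$ over $\Lambda_P$. If $\xi_Q=0$, then $\kappa_Q=1$ and $Q$ has the largest possible slope.

Let $Q,Q'$ be children of $P\neq *$, and let $G$ be a $Q'$-polynomial with $N_P(G)=j$. If $\lambda_{Q'}<1$, its Newton polygon at $P$ is a single edge from $(0,j)$ to $(j\lambda_{Q'},0)$. If $\lambda_{Q'}=1$, it has no edge of slope less than $1$. In both cases
$$\nu_G(r_Q,h_Q)=r_Q\,j\min(\lambda_Q,\lambda_{Q'}).$$
Taking $Q=Q'$, induction with (3) shows that $c_P(G)=\gamma_PN_P(G)$ for all $P$-polynomials, where $\gamma_*=0$ and $\gamma_Q=\kappa_Q(r_Q\gamma_P+h_Q)$. We obtain two facts, which also hold for $P=*$.

* **(i)** If $Q\ne Q'$, then $G$ has constant value $j(\gamma_P+\min(\lambda_Q,\lambda_{Q'}))/e_P$ on $\mathcal D_Q$. Its initial form in $\operatorname{gr}A_Q$ is a unit of $\Lambda_Q$. If $\lambda_{Q'}<\lambda_Q$, this form lies in $\Lambda_P$, because the dominant term is free of $z$.
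* **(ii)** The polynomial $\phi_P$ is $u^{\gamma_P}z$ times a unit, so its value on $\mathcal D_Q$ is at least $(\gamma_P+\lambda_Q)/e_P$. If $\xi_Q\ne0$, equality holds, and its initial form is $\bar z$ times a unit of $\Lambda_P$.

### MaxMin

**Lemma 8.** For each node $P$, the construction below gives $P$-polynomials $g_{P,j}$ of degree $jd_P$, for $0\le j\le N_P$. The last one vanishes in $A_P$. The initial forms of the others are linearly independent over $\Lambda_P$.

*Construction.* At a leaf, take $1$ and the irreducible factor of $f$.

At any other node, keep for each child a counter $\kappa_Qj_Q+a_Q$, with $0\le a_Q<\kappa_Q$. All counters start at $0$. Put $a=\sum a_Q$. The current polynomial and the *scores* are
$$G=\phi_P^{\,a}\prod_Qg_{Q,j_Q},$$
$$s_Q=w_Q(g_{Q,j_Q})+\frac1{e_P}\Big(a(\gamma_P+\lambda_Q)+\sum_{Q'\ne Q}\kappa_{Q'}j_{Q'}\big(\gamma_P+\min(\lambda_Q,\lambda_{Q'})\big)\Big).$$
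Fix an ordering of the children. The *pivot* is the first child of least score. Output $G$ and increase the counter of the pivot by one.

A score is infinite exactly when $j_Q=N_Q$. So after $N_P$ steps all counters are full. The polynomial $G$ at that point is $g_{P,N_P}$.

*Proof.* We use induction from the leaves. Call $Q$ *open* if $a_Q>0$. We claim that while $Q$ is open, the pivot is $Q$ or has smaller slope.

Argue by induction on time. Just before $Q$ was opened, it was the pivot, so no child of smaller slope was open. Since then, only $Q$ and children of smaller slope have moved. Hence $a$ is at least what it was then.

Let $Q'\ne Q$ have $\lambda_{Q'}\ge\lambda_Q$. Changes in $j_{Q''}$, for $Q''$ of smaller slope, affect $s_Q$ and $s_{Q'}$ equally. An increase in $a$ raises $s_{Q'}$ at least as much as $s_Q$. So $Q$ is still preferred to $Q'$, which proves the claim.

By (i) and (ii), $w_Q(G)\ge s_Q$, with equality unless $\xi_Q=0$ and $a>0$. By the claim, $a=0$ whenever a child with $\xi_Q=0$ is the pivot. So $w_P(G)$ is the score of the pivot. The initial form of $G$ is nonzero in the component of the pivot, and zero in all earlier components. It therefore suffices to prove, for each $Q$, that the outputs with pivot $Q$ have independent initial forms in $\operatorname{gr}A_Q$.

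Consider the $\kappa_Q$ such outputs with $j_Q=j$. Between them, no other child of slope at least $\lambda_Q$ moves. At each of them, no child of smaller slope is open. By (i) and (ii), their initial forms are, up to units of $\Lambda_P$,
$$\beta\,\bar z^{\,i}\,\bar g_{Q,j}\qquad(0\le i<\kappa_Q),$$
for one fixed unit $\beta$ of $\Lambda_Q$. These form a $\Lambda_P$-basis of $\Lambda_Q\,\bar g_{Q,j}$. By induction the $\bar g_{Q,j}$ are independent over $\Lambda_Q$, which completes the proof. ∎

Put $g_j=g_{*,j}$ and $w=w_*$. Independence over $\Lambda_*=\operatorname{gr}K$ means that
$$w\Big(\sum_{j<n} b_jg_j\Big)=\min_j\big(v(b_j)+w(g_j)\big)\qquad(b_j\in K).$$
Hence the elements $g_j/\pi^{\tau_j}$, with $\tau_j=\lfloor w(g_j)\rfloor$, form a basis of $\mathcal O_A=\{w\ge0\}$. We have $\tau_j\le\mathrm{ex}$ and $\sum\tau_j=\mathrm{ind}$.

Changing the lower coefficients of $g_j$ modulo $\pi^{\tau_j}$ preserves integrality and the determinant, so it still gives a basis. In particular we use $x^j$ when $\tau_j=0$.

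### Cost

Dedekind's criterion finds, by gcds, the factor of $f\bmod\pi$ supported at the initial nodes with $m_P\ge2$. Hensel lifting gives a corresponding splitting $f=f_1f_2$, to any precision requested, in which $f_2$ has index $0$. A basis for $f$ consists of the $x^j$ with $j<\deg f_2$, followed by $f_2$ times a basis for $f_1$.

So we may assume that all initial nodes have $m_P\ge2$. The number of leaves is then at most the sum of these multiplicities, which is at most $2\,\mathrm{ind}$. By §5 and (5), the tree is computed within the stated bound.

The counters and scores need only rational arithmetic, with $O(1)$ operations per child at each step. By Lemma 5(b) and the bound on the number of leaves, the total is $O(n(\mathrm{ind}+1))$ operations. Each ratio $g_{P,j+1}/g_{P,j}$ is either $\phi_P$, or $\phi_P^{1-\kappa_Q}$ times a ratio for $Q$. So we store it as a monomial in $O(\log n)$ polynomials.

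We need $\phi_P$ only if $P$ has a child $Q$ with $\kappa_Q\ge2$. Charge $d_P$ to the roots of $f$ in the conjugates of $\mathcal D_Q$. Each root is charged at most $\log_2n$ times, so these $\phi_P$ have total degree $O(n\log n)$.

Each $\phi_P$ is the characteristic polynomial of $x$ on $R_P/(z)$. We compute these and the irreducible factors modulo $\pi^{\max\tau_j}$, as in §5. Product trees then give all $g_j\bmod\pi^{\tau_j}$ in time $\tilde O(n\sum\tau_j\log q)$. This proves the local statement.

For the global statement, run the local algorithms in parallel. Reduce $f$ modulo the required prime powers by remainder trees, doubling precisions on demand. Over $\mathbb F_q[t]$, the isomorphism $\mathbb F_q[t]/\mathfrak p^s\cong k_{\mathfrak p}[\pi]/\pi^s$ and its inverse are computed by Lemma 4(a) and Newton iteration. For each degree $j$, glue the local numerators by Chinese remaindering and multiply the denominators. This last step costs $\tilde O(nI)$ in all. ∎

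## 7. Proof of Theorem 3

Replace $k=\mathbb F_q$ by an extension of degree $O(\log d)$, so that $q$ exceeds a large constant times $d^5$. Make a random projective change of coordinates, at a cost of $\tilde O(d^2)$ field operations. With probability $1-O(d^2/q)$, the affine equation $f(t,x)$ satisfies two conditions.

* After scaling, $f$ is monic of degree $d$ in $x$, and its homogeneous part of degree $d$ is squarefree. So $C$ is smooth at infinity and $f$ is separable in $x$.
* No line $t=t_0$ is tangent to $C$ at a singular point.

The first condition is checked at once and the second below. If either fails, we start again.

### The singular points

This step follows the idea of Villard [Vi], who combines a fast bivariate normal form with power projection.

Let $\mathcal A=k[t,x]/(f,f_x)$. For $G\in k[t,x]$, expand $G/f_x$ in $k((1/t))[x]/(f)$ on the basis $1,\dots,x^{d-1}$. Let $\{G/f_x\}$ be the part with negative powers of $t$. Then
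$$\mathrm{NF}(G)=f_x\,\{G/f_x\}\bmod f$$
is a polynomial of total degree less than $2d$. It is congruent to $G$ modulo $(f,f_x)$, and it depends linearly on the class of $G$ alone.

In the coordinates $1/t$ and $x/t$, the element $t^{1-d}f_x$ is a unit modulo $t^{-d}f$, by the first condition. So for $\deg G=O(\beta d)$, truncated series arithmetic computes $\mathrm{NF}(G)$ in $\tilde O(\beta^2d^2)$ operations. Thus $\mathcal A$ is a $k$-algebra of size $4d^2$.

Compute $t^q$ and $x^q$ in $\mathcal A$, in time $\tilde O(d^2\log^2q)$. Since $q\ge\dim\mathcal A$, the $q$-th power map induces an isomorphism of $k$-algebras $\mathcal A_{\rm red}\to k[t^q,x^q]$. A random linear combination of $t^q$ and $x^q$ generates this subalgebra with probability at least $1/2$.

Lemma 4(c) therefore presents $\mathcal A_{\rm red}$ as $k[y]/(\chi)$, together with the images of $t$ and $x$. Evaluate $f_t$ there by Lemma 4(a), and replace $\chi$ by its gcd with the result. The roots of $\chi$ now parametrize the singular points of $C$.

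### The work at each point

A singular point $(t_0,x_0)$ is an initial node $P$ over $\bar k[[\pi]]$, where $\pi=t-t_0$. Queries $J(\rho,\rho)$ with $\rho=1,2,4,\dots$ find $m_P$, and their sizes are $O(m_P^2)$. They also check the second condition, which says that $N_P=m_P$.

Consider the heads of one generation above all singular points, now counting conjugates separately. The sum of the indices over all $t_0$ is $\Delta=\sum\binom{m_O}2\le d(d-1)/2$.

Since $N_P<2N_{P_L}$, Lemma 5(c) gives $\sum N_Pc_{P_L}\le8\Delta$. Also $N_Pm_P=m_P^2$ for initial heads, and $N_Pm_P\le N_Pc_P$ for the others. Hence
$$\sum_P\omega_P\le12\Delta=O(d^2).\tag{6}$$

### Avoiding factorization

Factoring $\chi$ would cost about $d^3$ by (1). Instead we use dynamic evaluation [DDD], in the directed form of [HL20].

A *packet* is a reduced algebra $B=k[y]/(\chi)$, a word over $B$, and integers $e,c,N$, such that the roots of $\chi$ specialize these data to distinct heads. We start from the single packet of singular points, for which $N$ is found as above.

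In equal characteristic we take lifts to be constants. The procedure of Proposition 7 then uses only field operations, zero tests, $p$-th roots, polynomial evaluations and queries. Except for zero tests and inversions, these make sense over $B$ and commute with every specialization $B\to\bar k$.

Run the procedure over $B$, maintaining an *active* divisor $\chi'$ of $\chi$. Initially $\chi'=\chi$. Inversions are done modulo $\chi'$. A zero test splits $\chi'$ by a gcd into two parts, one for each outcome. Continue with the larger part and set the other aside. If $\deg\chi'$ falls to $\deg\chi/2$ or below, set it aside too and abandon the run.

Each part that was set aside becomes a packet of degree at most $\deg\chi/2$, and is started afresh. Its word is obtained by remainder trees. So each head takes part in $O(\log d)$ runs.

Up to the last test of a run, more than half of the roots of $\chi$ are active. For each of these roots, the run is an initial segment of that head's own computation. Thus the total size of the operations and queries of the run, measured over $k$, is at most twice the sum of the corresponding sizes for its heads. By Lemma 4, each operation over $B$ takes time almost linear in its size.

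A completed run gives the data of Proposition 7 over $B_1=k[y]/(\chi')$. Let $\psi$ be a factor of multiplicity at least $2$ in the squarefree decomposition of a residual polynomial, other than one that continues the path. The algebra $B_1[T]/(\psi)$ is reduced, and its points are heads of the next generation. Its dimension is $O(d^2)$ by (6), so a random element generates it with probability at least $1/2$. Lemma 4(c) and (a) turn it into a packet.

A shift with exponent $h$ has at most $h+1$ coefficients in the residue field. By (4), the word of a head $P$ therefore has $\tilde O(c_P+1)$ such coefficients. So transporting words also fits within (6).

Finally, run in parallel all packets with the same generation and the same number of restarts. There are polylogarithmically many rounds of queries. Each round evaluates $f\in k[t,x]$ at points of triangular $k$-algebras in the variables $y,\pi,z,u$. By (6), these algebras have total dimension $O(d^2)$. By Lemma 4(a), a round costs $O_\epsilon(d^2\log q)$. The remaining work has the same bound, by Proposition 7 and (6).

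### Multiplicities

We have found every node $P$ with $N_P\ge2$ above a singular point, together with its Newton polygon and hence $m_P$. Every other singular infinitely near point is an intersection point that is blown up between such a node and its children.

These points correspond to pairs of adjacent vectors $\alpha,\alpha'$ obtained from $(1,0),(1,1)$ by repeatedly inserting sums. The multiplicity at such a point is
$$\nu_f(\alpha+\alpha')-\nu_f(\alpha)-\nu_f(\alpha').$$
It is positive only if the vector $(r,h)$ of an edge of the polygon lies strictly between $\alpha$ and $\alpha'$. Each edge accounts for at most $r$ pairs, so there are at most $N_P$ such points. Their multiplicities take $O(N_P^2)$ integer operations. Along a heavy path this sums to $O(\omega_P)$, which is within (6).

If $C$ is geometrically irreducible, its genus is $\binom{d-1}2-\sum_O\binom{m_O}2$. ∎
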